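\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The Calabi problem on octonionic Hopf manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\OO{\mathbb{O}}
\def\ch{{\cal H}}
\def\ck{{\cal K}}
\def\cs{{\cal S}}
\def\cc{{\cal C}}
\def\co{{\cal O}}
\def\pt{\partial}
\def\eps{\varepsilon}
\def\qed{ Q.E.D.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Alesker and Gordon proved a Calabi-Yau theorem for the octonionic
Monge-Amp\`ere equation on compact $Spin(9)$-affine manifolds. We show
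that it does not extend to all compact octonionic K\"ahler manifolds,
and we find exactly where it stops among the diagonal Hopf manifolds.
On the quotient of $\OO^2\setminus\{0\}$ by
$(x,y)\mapsto(e^{w\ell}x,e^{\ell}y)$, where $w\geq 1$ and $\ell>0$, the
equation is solvable for every smooth right hand side if and only if
$w\leq 7$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview}
The goal of this article is to decide whether the Calabi-Yau theorem
holds for general octonionic K\"ahler metrics. We begin with the
statement of the problem.

Let $e_0=1,e_1,\dots,e_7$ be the standard basis of the octonions $\OO$.
We write a point of $\OO^2$ as $q=(x,y)$ with $x=\sum x_ie_i$,
$y=\sum y_je_j$. The {\itshape octonionic Hessian} of a real valued
function $u$, introduced by Alesker \cite{alesker}, is the hermitian
$(2\times 2)$-matrix $H(u)$ with entries
\begin{equation}\label{E:hess}
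H(u)_{11}=\Delta_xu,\quad H(u)_{22}=\Delta_yu,\quad
H(u)_{12}=\sum_{i,j=0}^7e_i\bar e_j\,u_{x_iy_j}.
\end{equation}
The determinant of a hermitian matrix is
$\det A=A_{11}A_{22}-|A_{12}|^2$. Both $H$ and $\det$ behave covariantly
under the group $GL_2(\OO)=\RR^*\cdot Spin(9,1)$. Hence they make sense
on any {\itshape $GL_2(\OO)$-affine manifold}, that is, a 16-manifold
with an atlas whose transition maps are affine with linear parts in
$GL_2(\OO)$. An {\itshape octonionic K\"ahler metric} on such a manifold
is a field $G_0$ of positive definite hermitian matrices which is
locally the octonionic Hessian of a smooth function. These notions are
due to Alesker and Gordon \cite{alesker-gordon}.

Let $(M,G_0)$ be a compact connected octonionic K\"ahler manifold and let
$f\in C^\infty(M)$. The {\itshape octonionic Calabi problem} asks for a
function $\phi$ on $M$ and a constant $b\in\RR$ such that
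\begin{equation}\label{E:main}
\det(G_0+H(\phi))=e^{f+b}\det G_0.
\end{equation}
The main theorem of \cite{alesker-gordon} solves this problem when $M$ is
$Spin(9)$-affine, so that $M$ carries a flat Riemannian metric. It leaves
open whether this assumption is needed. Later work treats domains rather
than closed manifolds. W. Wang \cite{wang} developed the pluripotential
theory, and Ma, Wu and Zhu \cite{ma-wu-zhu} solved the Dirichlet problem
in $\OO^2$ and in its quotients by translations.

The analogous problems suggest that no assumption should be needed. The
real equation is solvable on every compact Hessian manifold
\cite{cheng-yau}, \cite{delanoe}. The complex one is solvable on every
compact Hermitian manifold \cite{tosatti-weinkove}, in particular on all
complex Hopf manifolds. The quaternionic problem was posed by Alesker and
Verbitsky \cite{alesker-verbitsky}. It has smooth solutions on
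hyperK\"ahler manifolds \cite{dinew-sroka} and on locally conformally
hyperK\"ahler ones \cite{gentili-vezzoni}, and continuous solutions on
locally flat HKT manifolds \cite{gtv}.

We will see that over the octonions the answer is negative. Fix real
numbers $w\geq 1$ and $\ell>0$, and put
$$X:=\OO^2\setminus\{0\},\qquad \gamma_t(x,y):=(e^{wt}x,e^ty).$$
The maps $\gamma_t$ belong to $GL_2(\OO)$. The {\itshape octonionic Hopf
manifold}
$$M=M_{w,\ell}:=X/\langle\gamma_\ell\rangle$$
is $GL_2(\OO)$-affine and diffeomorphic to $S^1\times S^{15}$. Define a
smooth function $\tau$ on $X$ by
\begin{equation}\label{E:tau}
|x|^2e^{-2w\tau}+|y|^2e^{-2\tau}=1.
\end{equation}
Then $\tau\circ\gamma_t=\tau+t$, and $G_0:=H(\tau)$ is an octonionic
K\"ahler metric on $M$ (Lemma \ref{L:tau}). Here is our main result.

\begin{theorem}\label{T:main}
Let $M=M_{w,\ell}$ and $G_0=H(\tau)$.

(i) If $w>7$ then there exists $f\in C^\infty(M)$ for which
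(\ref{E:main}) has no solution with $\phi\in C^2(M)$, $b\in\RR$.

(ii) If $w\leq 7$ then for every $f\in C^\infty(M)$ equation
(\ref{E:main}) has a solution with $\phi\in C^\infty(M)$ and
$G_0+H(\phi)>0$. The constant $b$ is unique, and $\phi$ is unique up to an
additive constant.
\end{theorem}

By part (i) the octonionic Calabi-Yau theorem is false in general. Part
(ii) proves it on manifolds which are not covered by
\cite{alesker-gordon}: no $M_{w,\ell}$ has a parallel volume form, and
for $w>1$ the holonomy does not even preserve a conformal structure.
Together they show that solvability can be lost under a deformation of
the affine structure. We do not treat manifolds other than $M_{w,\ell}$.

\begin{remark}
The number 7 has the following heuristic explanation, which is not used
in the proofs. The octonionic analogue of Pogorelov's singular
functions \cite{pogorelov} is $u=|x|\,g(y)^{7/6}$, and
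$$\det H(u)=\tfrac{49}{6}\,g^{4/3}\Delta g.$$
The function $u$ is $\gamma_t$-invariant when $g$ is homogeneous of degree
$-6w/7$. Such a positive $g$ can be strictly subharmonic only if it
decays faster than the Newton kernel $|y|^{-6}$ of $\RR^8$, that is, only
if $w>7$.
\end{remark}

Let us describe the proofs and the sources of the methods. In part (i)
the prescribed volume is concentrated near one circle in the line
$\{x=0\}$. A solution must be radial in $x$. We pass to its partial
Legendre transform with respect to $|x|^{-6}$, which is the counterpart of
Kiselman's transform with respect to $\log|x|$ \cite{kiselman}. An
explicit barrier then shows that the solution grows away from $\{x=0\}$
too fast to be twice differentiable.

In part (ii) we first estimate spherical means of the solution by a
maximum principle in which the radius is an extra variable. This device
is related to the regularizations of Demailly \cite{demailly} and
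Berman-Demailly \cite{berman-demailly}. For $w\leq 7$ it gives a H\"older
exponent strictly greater than 1 in the variable $x$. We turn this into a
bound on the Hessian by integral estimates, in the spirit of Urbas'
regularity theorems for real Hessian equations \cite{urbas}. Here we need
the linearized equation to be in divergence form, a fact which goes back
to \cite{alesker}, Lemma 3.2.1. The uniform estimate follows B{\l}ocki's
method \cite{blocki}, and the reduction to the Evans-Krylov theorem
follows Y. Wang \cite{ywang}. The potential (\ref{E:tau}) is modelled on
the one used by Gauduchon and Ornea on complex Hopf surfaces
\cite{gauduchon-ornea}.

\subsection{Organization of the article}
Section \ref{S:hess} contains the properties of the octonionic Hessian
that we need. Except for the inequality for spherical means they are
known; we include the short proofs. In Section \ref{S:hopf} we study the
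metric $G_0$ and prove the uniform estimate, which holds for all $w$.
Parts (i) and (ii) of Theorem \ref{T:main} are proved in Sections
\ref{S:neg} and \ref{S:pos}, which are independent of each other.

\subsection{Notation list}
\noindent$\bullet$ $\langle a,z\rangle=Re(a\bar z)$ is the Euclidean
product on $\OO\simeq\RR^8$.

\noindent$\bullet$ $D^2u$ is the real Hessian, and $H(u)$ is the
octonionic one.

\noindent$\bullet$ $\Delta_r=\pt_r^2+\frac 7r\pt_r$ is the radial part of
the Laplacian of $\RR^8$.

\noindent$\bullet$ Functions on $M$ are identified with
$\gamma_\ell$-invariant functions on $X$.

\noindent$\bullet$ $\ck=\{0\leq\tau\leq\ell\}\subset X$ is a compact set
which projects onto $M$.

\noindent$\bullet$ $\Phi=\tau+\phi$, $G=H(\Phi)=G_0+H(\phi)$, and
$F=\det G$.

\noindent$\bullet$ $C$ denotes positive constants which may depend on $w$
and $\ell$ and may change from line to line.

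\section{The octonionic Hessian.}\label{S:hess}
\subsection{Hermitian matrices.}
We use the following standard identities in $\OO$:
$$|az|=|a||z|,\qquad
\langle az,u\rangle=\langle z,\bar au\rangle=\langle a,u\bar z\rangle,\qquad
\bar a(az)=|a|^2z=(za)\bar a.$$
Polarizing the last one, also with $\bar a$ in place of $a$, we get
\begin{equation}\label{E:cliff}
\sum_{i,k}m_{ik}\,\bar e_i(e_kz)=\sum_{i,k}m_{ik}\,e_i(\bar e_kz)
=\sum_{i,k}m_{ik}\,(z\bar e_i)e_k=(\tr m)\,z
\end{equation}
for any real symmetric $(8\times 8)$-matrix $m$ and any $z\in\OO$.

On the space $\ch_2(\OO)$ of hermitian matrices, $\det$ is a quadratic
form of signature $(1,9)$. Its polarization is
$$\det(A,B)=\tfrac12\left(A_{11}B_{22}+A_{22}B_{11}\right)
-\langle A_{12},B_{12}\rangle.$$
We write $A>0$ if $A_{11}>0$ and $\det A>0$. Such matrices form the open
forward light cone, and we write $A\geq 0$ for its closure. The reverse
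Cauchy-Schwarz inequality says that for $A>0$
\begin{equation}\label{E:cs}
\begin{gathered}
\det(A,B)^2\geq\det A\det B\quad\mbox{for all }B,\\
\det(A,B)\geq\sqrt{\det A\det B}\quad\mbox{for }B\geq 0.
\end{gathered}
\end{equation}
In particular $\sqrt{\det}$ is concave and monotone on the closed cone.

Formula (\ref{E:hess}) reads $H(u)=h(D^2u)$, where $h$ is a linear map
from real symmetric $(16\times 16)$-matrices to $\ch_2(\OO)$. For
$\xi=(\xi_1,\xi_2)\in\OO^2$ one has
$$h(\xi\otimes\xi)=\begin{bmatrix}|\xi_1|^2&\xi_1\bar\xi_2\\
\xi_2\bar\xi_1&|\xi_2|^2\end{bmatrix}\geq 0.$$
Hence $h(S)\geq 0$ whenever $S\geq 0$. Put
$Q(u):=h(\nabla u\otimes\nabla u)$. For a function $\chi$ of one real
variable we have $H(\chi(u))=\chi'(u)H(u)+\chi''(u)Q(u)$.

Exchanging $x$ and $y$ exchanges the diagonal entries of $H(u)$ and
conjugates the off-diagonal one. So every statement of this section
remains true with the roles of $x$ and $y$ exchanged.

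\subsection{Shears.}
The next lemma is a special case of the equivariance of $H$ proved in
\cite{alesker}, Proposition 1.5.1.
\begin{lemma}\label{L:shear}
Let $a\in\OO$ and $T(x,y)=(x+ay,y)$. Then $H(u\circ T)=H(u)^a\circ T$ and
$Q(u\circ T)=Q(u)^a\circ T$, where
$$A^a_{11}=A_{11},\quad A^a_{12}=A_{12}+A_{11}a,\quad
A^a_{22}=A_{22}+2\langle A_{12},a\rangle+A_{11}|a|^2.$$
The linear map $A\mapsto A^a$ preserves $\det$ and the cone $A>0$. If
$A_{11}\neq 0$ then $A^a$ is diagonal for a suitable $a$.
\end{lemma}
{\bf Proof.} We have
$\pt_{y_j}(u\circ T)=(u_{y_j}+\sum_k\langle ae_j,e_k\rangle u_{x_k})\circ T$
and $\sum_j\bar e_j\langle ae_j,e_k\rangle=\bar e_ka$. So the entry $12$
changes by $\sum_{i,k}u_{x_ix_k}e_i(\bar e_ka)$, which equals
$(\Delta_xu)a$ by (\ref{E:cliff}). The entry $22$ changes by
$$2\sum_{j,k}\langle a,e_k\bar e_j\rangle u_{x_ky_j}+|a|^2\Delta_xu.$$
This proves the formula for $H$. The one for $Q$ follows from
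$2Q(u)=H(u^2)-2uH(u)$. The remaining statements are clear. \qed

\begin{corollary}\label{C:det}
If $S\geq 0$ is a real symmetric $(16\times 16)$-matrix, then
$\det S\leq(\det h(S)/64)^8$.
\end{corollary}
{\bf Proof.} If $h(S)_{11}=0$ then $\det S=0$. Otherwise we may assume
that $h(S)$ is diagonal, since shears are unimodular. Now $\det S$ is at
most the product of the 16 diagonal entries of $S$. By the
arithmetic-geometric mean inequality this product is at most
$(h(S)_{11}/8)^8(h(S)_{22}/8)^8$. \qed

\subsection{The linearized operator.}
For $G>0$ let $\mathsf a_G$ be the real symmetric $(16\times16)$-matrix of
the quadratic form
$$\xi\mapsto 2\det(G,h(\xi\otimes\xi))
=G_{22}|\xi_1|^2+G_{11}|\xi_2|^2-2\langle G_{12},\xi_1\bar\xi_2\rangle.$$
Estimating the last term by $2|G_{12}||\xi_1||\xi_2|$ we see that
\begin{equation}\label{E:ell}
\frac{\det G}{\tr G}\,I\leq\mathsf a_G\leq(\tr G)\,I.
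\end{equation}
Thus $L_Gv:=2\det(G,H(v))=\tr(\mathsf a_GD^2v)$ is an elliptic operator
without lower order terms.

\begin{lemma}\label{L:div}
If $G=H(\Phi)$ for a smooth function $\Phi$, then
$L_Gv=\dv(\mathsf a_G\nabla v)$.
\end{lemma}
{\bf Proof.} We have to check that the rows of $\mathsf a_G$ are
divergence free. The divergence of the row $x_i$ is
$$\pt_{x_i}G_{22}-\sum_j\langle\pt_{y_j}G_{12},e_i\bar e_j\rangle
=\pt_{x_i}G_{22}-\Big\langle\sum_j(\pt_{y_j}G_{12})e_j,\,e_i\Big\rangle.$$
By (\ref{E:cliff}),
$\sum_j(\pt_{y_j}G_{12})e_j=\sum_ke_k\,\pt_{x_k}\Delta_y\Phi$. So this
divergence vanishes. The rows $y_j$ are treated symmetrically. \qed

\subsection{Spherical means.}
For a function $u$, a point $q=(x,y)$ and $r\geq 0$ put
$$\cs u(q,r):=\int_{S^7}u(x+r\theta,y)\,d\theta,$$
where $d\theta$ is the uniform probability measure on the unit sphere of
$\OO$. The rotations of $x$ alone are in general not symmetries of
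$\det H$. Nevertheless one has the following inequality.

\begin{lemma}\label{L:mean}
Let $r>0$, and let $\Phi$ be of class $C^2$ near the sphere
$\{(x+r\theta,y)\}$, with $G=H(\Phi)>0$ there. Then at $(q,r)$
$$\Delta_x\cs\Phi=\Delta_r\cs\Phi=\cs G_{11}>0,$$
$$\Delta_r\cs\Phi\cdot\Delta_y\cs\Phi-|\nabla_y\pt_r\cs\Phi|^2
\geq\big(\cs\sqrt{\det G}\,\big)^2.$$
\end{lemma}
{\bf Proof.} The first line is Darboux's identity, and clearly
$\Delta_y\cs\Phi=\cs G_{22}$. Write $\theta=\sum\theta_ie_i$. For each $j$
the matrix
$$m^j_{ik}=\int\theta_i\,\Phi_{x_ky_j}(x+r\theta,y)\,d\theta$$
is symmetric, because derivatives along rotations of the sphere have mean
zero. Its trace is $\pt_{y_j}\pt_r\cs\Phi$. Hence by (\ref{E:cliff})
$$\int\bar\theta\,G_{12}(x+r\theta,y)\,d\theta
=\sum_{i,j,k}m^j_{ik}\,\bar e_i(e_k\bar e_j)
=\sum_j\bar e_j\,\pt_{y_j}\pt_r\cs\Phi.$$
Replacing $G_{12}$ by $\bar\theta G_{12}$ changes neither the determinant
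nor the positivity of $G$. Average the modified matrix over the sphere
and use the concavity of $\sqrt{\det}$. \qed

\medskip
If $u(x,y)=u(r,y)$ depends on $x$ only through $r=|x|$, then for $r>0$
one has $H(u)_{12}=\frac xr\sum_j\bar e_ju_{ry_j}$. Therefore
\begin{equation}\label{E:radial}
H(u)_{11}=\Delta_ru,\qquad
\det H(u)=\Delta_ru\cdot\Delta_yu-|\nabla_yu_r|^2.
\end{equation}
We call such functions {\itshape radial}.

\section{Octonionic Hopf manifolds.}\label{S:hopf}
\subsection{The metric.}
Composition with $\gamma_t$ multiplies the entries $11$, $12$, $22$ of $H$
and of $Q$ by $e^{2wt}$, $e^{(w+1)t}$, $e^{2t}$ respectively. In particular
$e^{2(w+1)\tau}\det G_0$ is $\gamma_t$-invariant, hence bounded. Note also
that by (\ref{E:tau})
\begin{equation}\label{E:taulow}
\tau\geq\log|y|,\qquad\tau\geq\tfrac1w\log|x|,\qquad\tau(0,y)=\log|y|.
\end{equation}

\begin{lemma}\label{L:tau}
The matrix $G_0=H(\tau)$ satisfies
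$$G_0>0,\qquad 6\,Q(\tau)\leq G_0,\qquad 2w\,Q(\tau)_{11}\leq(G_0)_{11}.$$
\end{lemma}
{\bf Proof.} By invariance we may work at a point $q$ with $\tau=0$, that
is, $|q|=1$. Let $J=\mathrm{diag}(w,1)$, $d=\langle Jq,q\rangle\geq 1$ and
$E=|Jq|^2$. Differentiating (\ref{E:tau}) we get $\nabla\tau=q/d$ and
$$d\,D^2\tau=I-\frac2d(Jq\otimes q+q\otimes Jq)+\frac{2E}{d^2}\,q\otimes q.$$
Let $v=(|x|,|y|)\in\RR^2$ and $\mu\geq 0$. The matrix
$d\,(G_0-\mu Q(\tau))$ has the same diagonal entries, and the same modulus
of the off-diagonal entry, as the real $(2\times 2)$-matrix
$$R=8I-\frac2d(Jv\otimes v+v\otimes Jv)
+\Big(\frac{2E}{d^2}-\frac\mu d\Big)v\otimes v.$$
Complete $v$ to an orthonormal basis $v,v'$ and write $Jv=d\,v+\beta v'$,
so that $E=d^2+\beta^2$. In this basis
$$R=\begin{bmatrix}6-\mu/d+2\beta^2/d^2&-2\beta/d\\-2\beta/d&8\end{bmatrix},
\qquad\det R=8\Big(6-\frac\mu d\Big)+\frac{12\beta^2}{d^2}.$$
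Hence $R>0$ for $\mu<6$, which gives the first two statements. For
$\mu=2w$ the first diagonal entry of $R$ in the original basis is at least
$8-6w|x|^2/d\geq 2$. This gives the third one. \qed

\subsection{The uniform estimate.}
Call $\phi\in C^2(M)$ {\itshape admissible} if $G=G_0+H(\phi)>0$. Every
$C^2$ solution of (\ref{E:main}) is admissible. Indeed $G\geq G_0>0$ at a
minimum point of $\phi$, the determinant of $G$ is everywhere positive,
and $M$ is connected.

\begin{proposition}\label{P:c0}
Let $\phi$ be admissible.

(i) For any non-empty open set $\co\subset M$ one has
$\inf_\co(\det G/\det G_0)\leq C$, where $C$ depends only on $M$ and $\co$.

(ii) If $\det G\leq\Lambda\det G_0$ then $\osc\phi\leq C$, where $C$
depends only on $M$ and $\Lambda$.
\end{proposition}
{\bf Proof.} Normalize $\sup\phi=0$. The function $\Phi=\tau+\phi$ is
subharmonic on $X$, since $\Delta\Phi=\tr G$. Also $\Phi\leq\tau$, with
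equality at some point of $\ck$. Recall that on a connected open set a
family of subharmonic functions is bounded in $L^1_{loc}$ if it is locally
uniformly bounded above and its maxima over a fixed compact set are
bounded below (\cite{hormander}, Theorem 3.2.12). Thus $\Phi$ and $\phi$
are bounded in $L^1_{loc}(X)$ independently of $\phi$.

(i) Fix a smooth compactly supported function $\zeta\geq 0$,
$\zeta\not\equiv 0$, in the preimage of $\co$. Then
$$2\int\zeta\sqrt{\det G}\leq\int\zeta\,\Delta\Phi=\int\Phi\,\Delta\zeta\leq C.$$

(ii) Let $q_0\in\ck$ be a minimum point of $\phi$. Since $|q_0|\geq 1$, the
closed ball $B$ of radius $1/2$ about $q_0$ lies in a fixed compact subset
of $X$. Choose $\eps>0$ such that $16\eps I\leq G_0$ on this subset. Then
$v=\phi+\eps|q-q_0|^2$ satisfies $H(v)\leq G$ on $B$. Let $P$ be the set
of interior points of $B$ at which $D^2v\geq 0$ and
$\phi\leq\inf\phi+\eps/4$.

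If $|\xi|<\eps/2$ then the minimum of $v-\langle\xi,q-q_0\rangle$ over $B$
is attained at a point of $P$, and $\nabla v=\xi$ there. On $P$ we have
$0\leq H(v)\leq G$. So the area formula and Corollary \ref{C:det} give
$$\mathrm{vol}\{|\xi|<\eps/2\}\leq\int_P\det D^2v
\leq C\Lambda^8\,\mathrm{vol}(P).$$
It remains to notice that
$(|\inf\phi|-\eps/4)\,\mathrm{vol}(P)\leq\int_B|\phi|\leq C$. \qed

\section{Non-existence for $w>7$.}\label{S:neg}
\subsection{Symmetry of solutions.}
\begin{lemma}\label{L:sym}
If $f$ is radial then any $C^2$ solution $\phi$ of (\ref{E:main}) is
radial.
\end{lemma}
{\bf Proof.} Let $\phi^\sharp$ be the average of $\phi$ over the group
$O(8)$ acting on $x$. It is a $C^2$ function on $M$. Since $\tau$ is
radial, $\Phi^\sharp:=\tau+\phi^\sharp$ equals $\cs\Phi((0,y),|x|)$. The
function $F=e^{f+b}\det G_0$ is radial by (\ref{E:radial}). Hence Lemma
\ref{L:mean} and (\ref{E:radial}) give
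$$H(\Phi^\sharp)\geq 0,\qquad\det H(\Phi^\sharp)\geq F$$
for $x\neq 0$, and by continuity on all of $X$. By (\ref{E:cs}),
$L_G\Phi^\sharp\geq 2F=L_G\Phi$. The strong maximum principle shows that
$\phi^\sharp-\phi$ is constant. Thus $\phi$ is radial. \qed

\subsection{A partial Legendre transform.}
Let $\phi\in C^2(M)$ be admissible and radial. Write $\Phi=\Phi(r,y)$ with
$r=|x|$. For $y\in\OO\setminus\{0\}$ and $c>0$ define
$$V(y,c):=\min_{r>0}\big(\Phi(r,y)+cr^{-6}\big)-\Phi(0,y),
\qquad\sigma:=c\,|y|^{-6w}.$$
Both $V$ and $\sigma$ are invariant under the map
\begin{equation}\label{E:act}
(y,c)\mapsto(e^\ell y,e^{6w\ell}c).
\end{equation}

\begin{lemma}\label{L:leg}
The minimum is attained at a unique point $r=r(y,c)$, and $V$ is of class
$C^2$. Moreover:

(i) $V_c>0$, $V_{cc}<0$, and, with $F$ evaluated at $(r(y,c),y)$,
$$\Delta_yV\leq\frac F{36}\,V_c^{-7/3}\,|V_{cc}|;$$

(ii) $V\geq 0$ and $V\geq\frac1{6w}\log\sigma-\osc\phi$;

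(iii) for fixed $y$ one has $V(y,c)=O(c^{1/4})$ as $c\to 0$.
\end{lemma}
{\bf Proof.} Put $m(r,y)=\frac16r^7\Phi_r$. Then $m(0,y)=0$ and
$m_r=\frac16r^7G_{11}>0$. Also $m\to\infty$ as $r\to\infty$, since otherwise
$\Phi$ would stay bounded, contrary to (\ref{E:taulow}). The derivative of
$\Phi+cr^{-6}$ in $r$ is $6r^{-7}(m-c)$. So the minimum point is the unique
root of $m=c$. By the implicit function theorem it is a $C^1$ function of
$(y,c)$, with
$$r_c=\frac{6}{r^7G_{11}},\qquad\nabla_yr=-\frac{\nabla_y\Phi_r}{G_{11}}.$$
Let $U=V+\Phi(0,y)$. Then $U_c=r^{-6}$ and $\nabla_yU=(\nabla_y\Phi)(r,y)$,
so $U$ and $V$ are $C^2$. Differentiating once more and using
(\ref{E:radial}), we obtain
$$U_{cc}=-\frac{36}{r^{14}G_{11}},\qquad
\Delta_yU=\Delta_y\Phi-\frac{|\nabla_y\Phi_r|^2}{G_{11}}=\frac F{G_{11}}
=\frac F{36}\,U_c^{-7/3}|U_{cc}|.$$
This implies (i), because $\Delta_y\Phi(0,y)=G_{22}(0,y)>0$.

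Since $m\geq 0$, the function $\Phi$ increases with $r$, so $V\geq 0$. The
minimum of $\frac1w\log r+cr^{-6}$ over $r>0$ equals
$\frac1{6w}(1+\log(6wc))\geq\frac1{6w}\log c$. Together with
(\ref{E:taulow}) this gives (ii). Finally
$\Phi(r,y)-\Phi(0,y)=O(r^2)$ as $r\to 0$, and the choice $r=c^{1/8}$ gives
(iii). \qed

\subsection{The barrier.}
From now until the end of the section $w>7$. Fix numbers $\nu$ and
$\kappa$ with
$$6<\nu<\min\Big\{7,\frac{6w}7\Big\},\qquad\kappa:=\frac\nu{6w}<\frac17.$$
For $y\in\OO$ outside the ray $[0,\infty)\subset\RR\subset\OO$ define
$$g(y):=\int_0^\infty t^{5-\nu}\big(|y|^{-6}-|y-t|^{-6}\big)\,dt.$$
The integral converges at $0$ because $\nu<7$, and at $\infty$ because
$\nu>6$. The function $g$ is harmonic and homogeneous of degree $-\nu$.
Clearly $g(-1)>0$, and $g(\theta)\to-\infty$ when $\theta\in S^7$ tends to
$1$. Hence the open set
$$\omega:=\{\theta\in S^7\setminus\{1\}\,|\,g(\theta)>-1\}$$
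contains $-1$, its closure avoids $1$, and $g=-1$ on its boundary. Put
$g_+:=\max_{\bar\omega}g$.

Let $\cc\subset M$ be the closure of the image of
$\{(x,y)\,|\,y\neq 0,\ y/|y|\in\omega\}$. It is invariant under the
rotations of $x$, and it does not meet the circle which is the image of
$\{(0,t)\,|\,t>0\}$. So there is a smooth radial function
$\zeta\colon M\to[0,1]$ which equals $1$ on $\cc$ and vanishes on an open
neighborhood $\co$ of this circle. The next result proves Theorem
\ref{T:main}(i).

\begin{theorem}\label{T:neg}
If $k>0$ is large enough then equation (\ref{E:main}) with $f=-k\zeta$
has no solution with $\phi\in C^2(M)$, $b\in\RR$.
\end{theorem}
{\bf Proof.} Suppose that $(\phi,b)$ is a solution. All constants $C$
below are independent of $k$. Since $f=0$ on $\co$, Proposition
\ref{P:c0}(i) gives $e^b\leq C$. Since $f\leq 0$, Proposition
\ref{P:c0}(ii) then gives $\osc\phi\leq C_0$ with $C_0$ independent of $k$.
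By (\ref{E:taulow}) we also have
\begin{equation}\label{E:Fsmall}
F\leq Ce^{-k}|y|^{-2(w+1)}\quad\mbox{whenever }y/|y|\in\omega.
\end{equation}
By Lemma \ref{L:sym} the function $\phi$ is radial, so $V$ is defined.

Define $\sigma_0$ by $\frac1{6w}\log\sigma_0=C_0+g_++1$, and put
$s=\sigma/\sigma_0$. Our barrier is
\begin{align*}
W(y,c)&:=s^\kappa g(y/|y|)+s^{1/7}\\
&=(c/\sigma_0)^\kappa g(y)+(c/\sigma_0)^{1/7}|y|^{-6w/7}.
\end{align*}

\begin{claim}\label{Cl:bar}
If $k$ is large then $V\geq W$ on the set
$\{y/|y|\in\bar\omega,\ 0<s\leq 1\}$.
\end{claim}
The claim gives $V(-1,c)\geq g(-1)(c/\sigma_0)^\kappa$ for small $c$. As
$\kappa<1/4$, this contradicts Lemma \ref{L:leg}(iii). So it remains to
prove the claim.

By Lemma \ref{L:leg}(ii) we have $W\leq g_++1\leq V$ for $s=1$, and
$W=s^{1/7}-s^\kappa\leq 0\leq V$ for $y/|y|\in\pt\omega$. Also
$W-V\leq W\to 0$ uniformly as $s\to 0$. The function $W-V$ is invariant
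under (\ref{E:act}). So, if the claim fails, $W-V$ has a positive maximum
at an interior point. At this point
$$W>0,\qquad V_c=W_c,\qquad|V_{cc}|\leq-W_{cc},\qquad\Delta_yW\leq\Delta_yV.$$
A direct computation, using $W>0$, gives
\begin{align*}
cW_c&=\kappa W+(\tfrac17-\kappa)s^{1/7}\geq(\tfrac17-\kappa)s^{1/7},\\
-c^2W_{cc}&=(1-\kappa)\,cW_c-\tfrac17(\tfrac17-\kappa)s^{1/7}\leq cW_c,\\
\Delta_yW&=\beta_0\,s^{1/7}|y|^{-2},\qquad
\beta_0:=\tfrac{6w}7\big(\tfrac{6w}7-6\big)>0.
\end{align*}
Let us substitute this into Lemma \ref{L:leg}(i). Since
$c=\sigma_0s|y|^{6w}$, we obtain
$$\beta_0\,s^{1/7}|y|^{-2}\leq\frac F{36}\,c^{1/3}(cW_c)^{-4/3}
\leq CF\,|y|^{2w}s^{1/3-4/21}=CF\,|y|^{2w}s^{1/7}.$$
By (\ref{E:Fsmall}) it follows that $\beta_0\leq Ce^{-k}$, which is false
for large $k$. \qed

\section{Existence for $w\leq 7$.}\label{S:pos}
In Sections \ref{Ss:growth} and \ref{Ss:hessbound}, $(\phi,b)$ is a smooth
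solution of (\ref{E:main}) with $\sup\phi=0$, and the constants may depend
on an upper bound for $\|f\|_{C^2(M)}$. Evaluating the equation at the
extremal points of $\phi$ gives $|b|\leq\sup|f|$. Hence
$-C_0\leq\phi\leq 0$ by Proposition \ref{P:c0}(ii).

\subsection{Growth of spherical means.}\label{Ss:growth}
Put $z:=re^{-w\tau(q)}$. For $z\leq 1/2$ the sphere of radius $r$ about
$q$ in the direction $x$ lies in $X$. The functions $z$, $\cs\Phi-\Phi$ and
$\cs\sqrt F/\sqrt F$ are invariant under
\begin{equation}\label{E:act2}
(q,r)\mapsto(\gamma_\ell q,e^{w\ell}r).
\end{equation}
Using this and Taylor's formula we get, for $z\leq 1/2$,
\begin{equation}\label{E:rough}
|\cs\Phi-\Phi|\leq C,\qquad\cs\sqrt F\geq(1-Cz^2)\sqrt F.
\end{equation}

\begin{lemma}\label{L:mp}
Let $1\leq\alpha\leq 2$ and $\mu=6\alpha w/(\alpha+6)$. Let $\rho-\tau$ be
a smooth function on $M$ with $|\rho-\tau|\leq 1$. Assume that there are
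functions $c_1,c_2>0$, $\delta\geq 0$ on $M$ and a number $\eta>0$ such
that

(a) $(H(\rho)-\alpha w\,Q(\rho))_{11}\geq c_1(G_0)_{11}-\delta G_{11}$;

(b) $H(\rho)-\mu\,Q(\rho)\geq c_2G_0-\delta G$;

(c) $\sqrt{c_1c_2e^{-f-b}}\geq\delta+\eta$.

\noindent Then $\cs\Phi-\Phi\leq Cz^\alpha$ for $z\leq 1/2$, where $C$ may
depend on $\eta$.
\end{lemma}
{\bf Proof.} For a large constant $A$ put
$$\Omega:=Ar^\alpha e^{-\alpha w\rho(q)},\qquad\Psi:=\cs\Phi-\Phi-\Omega.$$
Note that $Ae^{-2w}z^\alpha\leq\Omega\leq Ae^{2w}z^\alpha$. So it is enough
to show that $\Psi\leq 0$ for $z\leq 1/2$. The function $\Psi$ is
invariant under (\ref{E:act2}) and vanishes at $r=0$. By (\ref{E:rough}) it
is negative at $z=1/2$ if $A$ is large. Suppose that it is positive
somewhere. Then it has a maximum at a point with $0<z<1/2$.

Shears commute with $\cs$, and by Lemma \ref{L:shear} they preserve the
conditions (a), (b), (c). So we may compute in coordinates in which $G$ is
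diagonal at the maximum point. There $G_{11}G_{22}=F$.

Put $a=\Delta_x\cs\Phi=\Delta_r\cs\Phi>0$ and $t=\alpha w\Omega$. The
inequality $\Delta_x\Psi\leq 0$ and condition (a) give
\begin{equation}\label{E:first}
a\leq G_{11}-t\,(\Delta_x\rho-\alpha w|\nabla_x\rho|^2)
\leq(1+t\delta)G_{11}-tc_1(G_0)_{11}.
\end{equation}
Next take $\beta\in\RR^8$, and add up the second derivatives of $\Psi$
along the eight vectors $\pt_{y_j}+\beta_j\pt_r$. Since $\Psi_r=0$, we get
$$\Delta_y\Psi+2\langle\beta,\nabla_y\Psi_r\rangle+|\beta|^2\Delta_r\Psi\leq 0.$$
In other words,
$$\Delta_y\cs\Phi+2\langle\beta,\nabla_y\pt_r\cs\Phi\rangle+a|\beta|^2
\leq G_{22}+\Delta_y\Omega+2\langle\beta,\nabla_y\Omega_r\rangle
+|\beta|^2\Delta_r\Omega.$$
By Lemma \ref{L:mean} the left hand side is at least $(\cs\sqrt F)^2/a$
for every $\beta$. We have $\Omega_r=\alpha\Omega/r$ and
$\Delta_r\Omega=\alpha(\alpha+6)\Omega/r^2$. So the minimum over $\beta$ of
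the right hand side is
$$G_{22}+\Delta_y\Omega-\frac\alpha{\alpha+6}\frac{|\nabla_y\Omega|^2}\Omega
=G_{22}-t\,(\Delta_y\rho-\mu|\nabla_y\rho|^2).$$
By (b) we conclude that
\begin{equation}\label{E:second}
\frac{(\cs\sqrt F)^2}a\leq(1+t\delta)G_{22}-tc_2(G_0)_{22}.
\end{equation}
Put $u_i=(G_0)_{ii}/G_{ii}$. Then $u_1u_2\geq\det G_0/F=e^{-f-b}$. The
left hand sides of (\ref{E:first}) and (\ref{E:second}) are positive.
Multiplying these inequalities and applying the arithmetic-geometric mean
inequality twice, we obtain
\begin{align*}
\frac{\cs\sqrt F}{\sqrt F}
&\leq\sqrt{(1+t\delta-tc_1u_1)(1+t\delta-tc_2u_2)}\\
&\leq 1+t\delta-t\sqrt{c_1c_2u_1u_2}\ \leq\ 1-t\eta.
\end{align*}
Thus $t\eta\leq Cz^2$ by (\ref{E:rough}). But $t\geq Ae^{-2w}z^2$. This is
a contradiction if $A$ is large. \qed

\medskip
In this proof $w$ entered only as the exponent with which $\gamma_t$
scales the variable of averaging. Hence the lemma remains true for
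spherical means in the variable $y$, with the indices 1 and 2 exchanged
and with $w$ replaced by $1$.

\begin{corollary}\label{C:22}
For any $w\geq 1$ one has $G_{22}\leq Ce^{-2\tau}$.
\end{corollary}
{\bf Proof.} Apply the lemma to means in $y$ with $\alpha=2$, so that
$\mu=3/2$. Take $\rho=\tau$, $\delta=0$ and $c_1=c_2=2/3$. The hypotheses
hold because $6Q(\tau)\leq G_0$. Thus the mean of $\Phi$ over the sphere of
radius $r$ in the direction $y$ exceeds $\Phi$ by at most
$Cr^2e^{-2\tau}$. Divide by $r^2$ and let $r\to 0$. \qed

\medskip
The next corollary is the only place where the assumption $w\leq 7$ is
used. The correction to $\tau$ in its proof is needed to include the
endpoint $w=7$.

\begin{corollary}\label{C:alpha}
If $w\leq 7$ then there is $\alpha\in(1,3/2]$, depending only on $M$ and
on the bound for $f$, such that $\cs\Phi-\Phi\leq Cz^\alpha$ for
$z\leq 1/2$.
\end{corollary}
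{\bf Proof.} Let $N=250$, and put
$$\rho=\tau+\eps e^{-N\phi},\qquad\delta=\eps Ne^{-N\phi}.$$
Since $-C_0\leq\phi\leq 0$, we can fix $\eps>0$ so small that
$\delta\leq 1$ and $32\delta\leq e^{-f-b}$ everywhere. Then
$|\rho-\tau|\leq 1$ and $\delta\geq\eps N$. At $\alpha=1$ we have
$\mu=6w/7\leq 6$. So we can fix $\alpha\in(1,3/2]$ such that
$\mu\leq 6(1+\eps N/4)\leq 6(1+\delta/4)$.

Since $\nabla\rho=\nabla\tau-\delta\nabla\phi$ and $h$ is monotone, we have
\begin{align*}
H(\rho)&=(1+\delta)G_0-\delta G+N\delta\,Q(\phi),\\
Q(\rho)&\leq(1+\delta/20)\,Q(\tau)+21\delta\,Q(\phi).
\end{align*}
Both $\alpha w$ and $\mu$ are at most $21/2$. So for $\Lambda=\alpha w$ and
for $\Lambda=\mu$ we get
$$H(\rho)-\Lambda Q(\rho)\geq(1+\delta)G_0-\Lambda(1+\delta/20)\,Q(\tau)-\delta G.$$
By Lemma \ref{L:tau},
$$\alpha w\,Q(\tau)_{11}\leq\tfrac34(G_0)_{11},\qquad
\mu\,Q(\tau)\leq(1+\delta/4)\,G_0.$$
Hence (a) holds with $c_1=1/4$, and (b) holds with $c_2=\delta/2$. Finally
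$\sqrt{c_1c_2e^{-f-b}}\geq 2\delta$, so (c) holds with $\eta=\eps N$. \qed

\subsection{A bound on the Hessian.}\label{Ss:hessbound}
\begin{proposition}\label{P:c2}
If $w\leq 7$ then $C^{-1}G_0\leq G\leq CG_0$.
\end{proposition}
{\bf Proof.} Put $\lambda=G_{11}=\Delta_x\Phi$ and
$\ck'=\{-\ell\leq\tau\leq 2\ell\}$. On $\ck'$ we have
$C^{-1}\leq F\leq C$, and $G_{22}\leq C$ by Corollary \ref{C:22}. Since
$\lambda G_{22}\geq F$, it follows from (\ref{E:ell}) that on $\ck'$
\begin{equation}\label{E:lam}
\lambda\geq C^{-1},\qquad
C^{-1}\lambda^{-1}I\leq\mathsf a_G\leq C\lambda I.
\end{equation}
It is enough to bound $\lambda$ from above on $\ck$. We do this in three
steps.

{\itshape Step 1: an energy inequality.} Let a prime denote $\pt_{x_i}$.
Differentiating $\det G=F$ twice and using (\ref{E:cs}), we get
$$2\det(G,G')=F',\qquad
2\det(G,G'')=F''-2\det G'\geq F''-\frac{(F')^2}{2F}.$$
Summing over $i$ gives $L_G\lambda\geq-C$ on $\ck'$. Let $p\geq 2$, and
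let $\chi$ be a smooth function supported in the interior of $\ck'$.
Multiply the last inequality by $\chi^2\lambda^{p-1}$ and integrate by
parts using Lemma \ref{L:div}. With the Cauchy-Schwarz inequality for
$\mathsf a_G$ this yields
$$\Big(p-\frac32\Big)\int\chi^2\lambda^{p-2}
\langle\mathsf a_G\nabla\lambda,\nabla\lambda\rangle
\leq C\int\chi^2\lambda^{p-1}
+2\int\lambda^p\langle\mathsf a_G\nabla\chi,\nabla\chi\rangle.$$
By (\ref{E:lam}) we obtain, with $C$ independent of $p$ and $\chi$,
\begin{equation}\label{E:energy}
\int\chi^2\lambda^{p-3}|\nabla\lambda|^2
\leq C\int(\chi^2+|\nabla\chi|^2)\,\lambda^{p+1}.
\end{equation}

{\itshape Step 2: an $L^{17}$ bound.} Let $q=(x,y)\in\ck'$ and
$0<r\leq r_0$, where $r_0$ is so small that $2r_0e^{-w\tau}\leq 1/2$ on
$\ck'$. By the divergence theorem
$$\int_{|\xi|<r}\lambda(x+\xi,y)\,d\xi=|S^7|\,r^7\pt_r\cs\Phi(q,r).$$
In particular $r^7\pt_r\cs\Phi$ is non-negative and increasing in $r$.
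Integrating $\pt_r\cs\Phi$ from $r$ to $2r$ and using Corollary
\ref{C:alpha}, we get
\begin{equation}\label{E:morrey}
\int_{|\xi|<r}\lambda(x+\xi,y)\,d\xi
\leq Cr^6\big(\cs\Phi(q,2r)-\Phi(q)\big)\leq Cr^{6+\alpha}.
\end{equation}
Consider the vector field in the direction $x$ given by
$$Y(x,y):=\frac1{|S^7|}\int_{|\xi|<r}\xi\,\big(|\xi|^{-8}-r^{-8}\big)\,
\lambda(x-\xi,y)\,d\xi.$$
Its kernel vanishes at $|\xi|=r$. The divergence of the kernel is the
delta-function minus the uniform probability density on the ball. Hence
$\lambda=\dv_xY+\bar\lambda$, where $\bar\lambda$ is the mean of $\lambda$
over the ball of radius $r$ in the direction $x$. Apply (\ref{E:morrey}) on
dyadic annuli. Since $\alpha>1$, the resulting series converges, and on
$\ck'$
$$|Y|\leq Cr^{\alpha-1},\qquad\bar\lambda\leq Cr^{\alpha-2}.$$

Fix $\chi$ as in Step 1 with $\chi=1$ on $\ck$, and put
$I_0=\int_{\ck'}\lambda^{17}$. Since
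$\lambda\circ\gamma_\ell=e^{-2w\ell}\lambda$, we have
$I_0\leq C\int_\ck\lambda^{17}$. Therefore
\begin{align*}
I_0&\leq C\int\chi^2\lambda^{16}(\dv_xY+\bar\lambda)\\
&\leq Cr^{\alpha-1}\int\chi^2\lambda^{15}|\nabla\lambda|
+C(r^{\alpha-1}+r^{\alpha-2})\int_{\ck'}\lambda^{16}.
\end{align*}
By (\ref{E:energy}) with $p=16$,
$$\int\chi^2\lambda^{15}|\nabla\lambda|
\leq\Big(\int\chi^2\lambda^{13}|\nabla\lambda|^2\Big)^{1/2}
\Big(\int\chi^2\lambda^{17}\Big)^{1/2}\leq CI_0.$$
Thus $I_0\leq Cr^{\alpha-1}I_0+C(r^{\alpha-1}+r^{\alpha-2})I_0^{16/17}$.
Choose $r$ so that $Cr^{\alpha-1}\leq 1/2$. It follows that $I_0\leq C$.

{\itshape Step 3: Moser iteration.} For $n\geq 0$ put
$$P_n=16+(8/7)^n,\qquad
\ck_n=\{-2^{-n}\ell\leq\tau\leq\ell+2^{-n}\ell\},\qquad
I_n=\int_{\ck_n}\lambda^{P_n}.$$
For $n=0$ this agrees with Step 2, and $P_{n+1}=\frac87(P_n-2)$. Take
$\chi$ supported in the interior of $\ck_n$, equal to $1$ on $\ck_{n+1}$,
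with $0\leq\chi\leq 1$ and $|\nabla\chi|\leq C2^n$. Apply the Sobolev
inequality in $\RR^{16}$ to $\chi\lambda^{(P_n-2)/2}$, and use
(\ref{E:lam}) and (\ref{E:energy}) with $p=P_n-1$. We get
$$I_{n+1}^{7/8}\leq C4^nP_n^2\,I_n\leq C^{n+1}I_n.$$
Since $\sum(n+1)(7/8)^n<\infty$, this implies $I_n^{(7/8)^n}\leq CI_0$ for
all $n$. As $n\to\infty$ we have $(7/8)^nP_n\to 1$. Hence
$\sup_\ck\lambda\leq CI_0\leq C$. \qed

\subsection{Proof of Theorem \ref{T:main}(ii).}
We use the theorem of Evans, Krylov and Caffarelli
(\cite{caffarelli-cabre}, Theorems 6.6 and 8.1) in the following form. Let
${\cal F}$ be a concave uniformly elliptic function of a real symmetric
matrix, with ${\cal F}(0)=0$. Then for some $\beta\in(0,1)$ every $C^2$
solution of ${\cal F}(D^2u)=v$ in a ball satisfies, on the concentric ball
of half the radius,
$$\|u\|_{C^{2,\beta}}\leq C(\|u\|_{L^\infty}+\|v\|_{C^{\beta}}).$$
Here $\beta$ and $C$ depend only on the dimension, the radius and the
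ellipticity constants.

By Proposition \ref{P:c2} the values of $G$ on $\ck'$ lie in a fixed
compact subset ${\cal E}$ of the cone $\{A>0\}$. Put
$${\cal F}(S):=\min_{A\in{\cal E}}\frac{\det(A,h(S))}{\sqrt{\det A}}.$$
This function is concave, and it is uniformly elliptic by (\ref{E:ell}).
By (\ref{E:cs}) we have ${\cal F}(D^2\Phi)=\sqrt F$ on $\ck'$. Hence $\phi$
is bounded in $C^{2,\beta}(M)$. Schauder estimates then bound all its
derivatives in terms of those of $f$.

Now consider (\ref{E:main}) with $f$ replaced by $tf$, where $t\in[0,1]$.
Let ${\cal T}$ be the set of $t$ for which it has a smooth solution.
Clearly $0\in{\cal T}$, and ${\cal T}$ is closed by the estimates just
proved. The linearization of $\log(\det G/\det G_0)-b$ at a solution is
$$(v,b')\mapsto F^{-1}L_Gv-b'.$$
The operator $F^{-1}L_G\colon C^{2,\beta}(M)\to C^{\beta}(M)$ is elliptic
of second order, and so has index zero. By the maximum principle its
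kernel consists of the constants, and its image contains no non-zero
constant. Thus the linearization is an isomorphism from
$(C^{2,\beta}(M)/\RR)\times\RR$ onto $C^\beta(M)$. By the implicit function
theorem and elliptic regularity ${\cal T}$ is open. Hence $1\in{\cal T}$.

Finally let $(\phi,b)$ and $(\tilde\phi,\tilde b)$ be two solutions.
Comparing the equations at the extremal points of $\tilde\phi-\phi$ gives
$b=\tilde b$. Then $L_G(\tilde\phi-\phi)\geq 0$ by (\ref{E:cs}), so
$\tilde\phi-\phi$ is constant by the strong maximum principle. \qed

\begin{thebibliography}{99}
\bibitem{alesker} S. Alesker, Plurisubharmonic functions on the octonionic
plane and $Spin(9)$-invariant valuations on convex sets. J. Geom. Anal. 18
(2008), 651--686.

\bibitem{alesker-gordon} S. Alesker, P. V. Gordon, Octonionic Calabi-Yau
theorem. J. Geom. Anal. 34 (2024); arXiv:2212.07857.

\bibitem{alesker-verbitsky} S. Alesker, M. Verbitsky, Quaternionic
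Monge-Amp\`ere equation and Calabi problem for HKT-manifolds. Israel J.
Math. 176 (2010), 109--138.

\bibitem{berman-demailly} R. Berman, J.-P. Demailly, Regularity of
plurisubharmonic upper envelopes in big cohomology classes. In:
Perspectives in analysis, geometry, and topology, Birkh\"auser, 2012,
39--66.

\bibitem{blocki} Z. B{\l}ocki, On uniform estimate in Calabi-Yau theorem.
Sci. China Ser. A 48 (2005), suppl., 244--247.

\bibitem{caffarelli-cabre} L. Caffarelli, X. Cabr\'e, Fully nonlinear
elliptic equations. AMS Colloquium Publications 43, 1995.

\bibitem{cheng-yau} S.-Y. Cheng, S.-T. Yau, The real Monge-Amp\`ere
equation and affine flat structures. In: Proceedings of the 1980 Beijing
Symposium on Differential Geometry and Differential Equations, Science
Press, 1982, 339--370.

\bibitem{delanoe} P. Delano\"e, Remarques sur les vari\'et\'es localement
hessiennes. Osaka J. Math. 26 (1989), 65--69.

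\bibitem{demailly} J.-P. Demailly, Regularization of closed positive
currents of type $(1,1)$ by the flow of a Chern connection. In:
Contributions to complex analysis and analytic geometry, Vieweg, 1994,
105--126.

\bibitem{dinew-sroka} S. Dinew, M. Sroka, On the Alesker-Verbitsky
conjecture on hyperK\"ahler manifolds. Geom. Funct. Anal. 33 (2023),
875--911.

\bibitem{gauduchon-ornea} P. Gauduchon, L. Ornea, Locally conformally
K\"ahler metrics on Hopf surfaces. Ann. Inst. Fourier 48 (1998),
1107--1127.

\bibitem{gtv} G. Gentili, A. Trusiani, L. Vezzoni, Continuous solutions to
the quaternionic Monge-Amp\`ere equation on locally flat HKT manifolds.
arXiv:2609.21528.

\bibitem{gentili-vezzoni} G. Gentili, L. Vezzoni, HKT geometry on locally
conformally hyperk\"ahler manifolds. arXiv:2610.07897.

\bibitem{hormander} L. H\"ormander, Notions of convexity. Birkh\"auser,
1994.

\bibitem{kiselman} C. O. Kiselman, The partial Legendre transformation for
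plurisubharmonic functions. Invent. Math. 49 (1978), 137--148.

\bibitem{ma-wu-zhu} X.-N. Ma, W. Wu, J. Zhu, Dirichlet problems and Green
functions for the octonionic Monge-Amp\`ere equation. arXiv:2611.20014.

\bibitem{pogorelov} A. V. Pogorelov, The Minkowski multidimensional
problem. Winston, 1978.

\bibitem{tosatti-weinkove} V. Tosatti, B. Weinkove, The complex
Monge-Amp\`ere equation on compact Hermitian manifolds. J. Amer. Math. Soc.
23 (2010), 1187--1195.

\bibitem{urbas} J. Urbas, Some interior regularity results for solutions
of Hessian equations. Calc. Var. Partial Differential Equations 11 (2000),
1--31.

\bibitem{wang} W. Wang, On octonionic Monge-Amp\`ere equation and
pluripotential theory associated to octonionic plurisubharmonic functions
of two variables. arXiv:2601.08437.

\bibitem{ywang} Y. Wang, On the $C^{2,\alpha}$ regularity of the complex
Monge-Amp\`ere equations. Math. Res. Lett. 19 (2012), 939--946.
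\end{thebibliography}

\end{document}
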